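\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\df}{def}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Indicated list colouring with lists shorter than the degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the indicated $L$-colouring game on a graph $G$, Ann repeatedly selects an uncoloured vertex and Ben colours it properly from its list. Ann wins if the whole graph gets coloured. Gu, Jiang, Zhou, Zhu and Zhu described the graphs on which Ben can win with lists of size $d_G(v)$, and deduced that $\chi_i(G)=\Delta(G)+1$ forces $\omega(G)\ge\frac23(\Delta(G)+1)$. This paper treats lists of size $d_G(v)-t$ for every $t$. We prove that Ann wins whenever $|L(v)|\ge\max\{d_G(v)-t,\,C_t\,\omega(G)\}$ for all $v$, where $C_t=2^{O((t+2)^4)}$. Hence the indicated choice number is at most $\Delta-\Omega((\log(\Delta/\omega))^{1/4})$ when $\Delta/\omega$ is large. We also construct, for each $x$, graphs of arbitrarily large maximum degree with $\Delta\ge x\omega$ and $\chi_i\ge\Delta-O(x^2)$. So $C_t$ has to grow with $t$, and Reed's theorem fails for the indicated chromatic number.
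\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph, and let $L$ give each vertex $v$ a finite set $L(v)$ of colours. The \emph{indicated $L$-colouring game} is played as follows. Ann selects an uncoloured vertex $v$, and Ben must give it a \emph{legal} colour, that is, a colour of $L(v)$ which appears on no neighbour of $v$. This is repeated until either every vertex is coloured, and Ann wins, or some uncoloured vertex has no legal colour, and Ben wins.

The game with $L(v)=[k]=\{1,\dots,k\}$ for all $v$ was proposed by Grytczuk and first studied by Grzesik \cite{Grzesik}. The least $k$ for which Ann has a winning strategy is the \emph{indicated chromatic number} $\chi_i(G)$. For the history of the list version we refer to \cite{GJZZZ}.

\begin{definition}
Assume $g$ is a function on $V(G)$. The graph $G$ is \emph{indicated $g$-choosable} if Ann has a winning strategy whenever $|L(v)|\ge g(v)$ for all $v$. If $g(v)=d_G(v)-t$, we say $G$ is \emph{indicated $(\deg-t)$-choosable}, and for $t=0$ we say \emph{indicated degree-choosable}. The \emph{indicated choice number} $ch_i(G)$ is the least integer $k$ for which $G$ is indicated $g$-choosable with $g\equiv k$.
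\end{definition}

We write $\delta(G)$, $\Delta(G)$ and $\omega(G)$ for the minimum degree, the maximum degree and the clique number. Clearly $\chi(G)\le\chi_i(G)\le ch_i(G)\le\Delta(G)+1$.

For ordinary colouring, Brooks' Theorem and the characterization of degree-choosable graphs \cite{Borodin,ERT} tell us when one colour can be saved from the greedy bound. Reed \cite{Reed} showed that many colours can be saved unless there is a large clique: for some $\epsilon>0$,
\begin{equation}\label{eq-reed}
\chi(G)\le\lceil(1-\epsilon)(\Delta(G)+1)+\epsilon\,\omega(G)\rceil .
\end{equation}
Delcourt and Postle \cite{DP} proved a list version for large $\Delta(G)$.

For the indicated game, the saving of one colour was studied by Gu, Jiang, Zhou, Zhu and Zhu \cite{GJZZZ}. They proved that a connected graph which is not indicated degree-choosable is an \emph{expanded Gallai-tree}, a graph glued along cliques from complete graphs and blow-ups of odd cycles.\footnote{For the converse one should use the recursive description in \cite[Theorem 2]{GJZZZ}. The join of a vertex and a $4$-vertex path meets the printed definition of an expanded Gallai-tree, but it is a double chorded cycle, and so is indicated degree-choosable by \cite[Section 5]{GJZZZ}. Our proofs use neither direction.} From this they derived the sharp bound $\omega(G)\ge\frac23(\Delta(G)+1)$ for graphs with $\chi_i(G)=\Delta(G)+1$.

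Their analysis rests on the fact that, with lists of size $d_G(v)$, one spare colour at one vertex lets Ann win on a whole connected graph. This is no longer so for shorter lists. We show that large cliques nevertheless remain the only obstacle, for lists that are shorter by any fixed amount.

\begin{theorem}\label{thm-main}
For each integer $t\ge0$ there is an integer $C_t=2^{O((t+2)^4)}$ such that every graph $G$ is indicated $g$-choosable for
\[
g(v)=\max\{d_G(v)-t,\ C_t\,\omega(G)\}.
\]
In particular, $G$ is indicated $(\deg-t)$-choosable if $\delta(G)\ge C_t\,\omega(G)+t$.
\end{theorem}

No regularity or connectivity is assumed. Complete graphs show that, for fixed $t$, the linear dependence on $\omega(G)$ is best possible.

\begin{cor}\label{cor-main}
If $\Delta(G)\ge2C_t\,\omega(G)$, then $ch_i(G)\le\Delta(G)-t$. Consequently, there are constants $c,x_0>0$ such that every graph with $\Delta(G)\ge x_0\,\omega(G)$ satisfies
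\[
\chi_i(G)\le ch_i(G)\le\Delta(G)-c\left(\log\frac{\Delta(G)}{\omega(G)}\right)^{1/4}.
\]
\end{cor}

The result of \cite{GJZZZ} gives $ch_i(G)\le\Delta(G)$ under this hypothesis. We know of no earlier bound below $\Delta(G)$, even for triangle-free graphs.

In view of \eqref{eq-reed}, one might expect a saving linear in $\Delta(G)$ once $\Delta(G)/\omega(G)$ exceeds a large constant. This is false.

\begin{theorem}\label{thm-lower}
Assume $q\ge2$ is even and $k\ge q(q+3)$ is an integer. Then there is a graph $G$ with
\[
\chi_i(G)>k,\qquad \Delta(G)\le k+q^2,\qquad \omega(G)\le 4k/q .
\]
\end{theorem}

With $k=q^3$ we get $\omega=O(\Delta^{2/3})$ and $\chi_i\ge\Delta-O(\Delta^{2/3})$, so \eqref{eq-reed} fails for $\chi_i$ for every $\epsilon>0$. With $q$ fixed and $k\to\infty$ we get graphs of arbitrarily large maximum degree with $\Delta\ge q\omega/4$ and $\Delta-\chi_i<q^2$. So the number of colours that Ann is sure to save on graphs with $\Delta\ge x\omega$ tends to infinity with $x$, but stays bounded when $x$ is fixed and $\Delta$ grows. Theorem \ref{thm-lower} also shows that Theorem \ref{thm-main} needs $C_t>q/4$ when $t\ge q^2$. Thus the best constant lies between $\Omega(\sqrt t)$ and $2^{O(t^4)}$. We do not know whether it is polynomial in $t$.

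Theorem \ref{thm-main} is proved by means of forbidden induced subgraphs, as is the case $t=0$ in \cite{GJZZZ}. Sections 3 and 4 give three kinds of indicated $(\deg-t)$-choosable graphs. Section 5 shows that every graph with $\delta\ge C_t\,\omega$ contains one of them. Theorem \ref{thm-lower} is proved in Section 6.

\section{Critical pairs and some basic properties}

In Sections 2--5, $t\ge0$ is a fixed integer and
\[
s=t+2 .
\]
We say Ann \emph{wins} the pair $(G,L)$ if she has a winning strategy, and otherwise Ben wins it. The restriction of $L$ to an induced subgraph is also denoted by $L$. For a set $X$ of vertices, $N(X)$ is the set of vertices with a neighbour in $X$, and $e(X)$ is the number of edges of $G[X]$. If $\phi$ is an $L$-colouring of $G[X]$, then $L^\phi(v)=L(v)\setminus\phi(N(v)\cap X)$ for $v\notin X$.

\begin{definition}
The \emph{deficiency} of a vertex $v$ in $(G,L)$ is $\df(v)=d_G(v)+1-|L(v)|$, and $\df^+(v)=\max\{\df(v),0\}$. We call $(G,L)$ a \emph{$t$-pair} if $|L(v)|\ge d_G(v)-t$, or equivalently $\df(v)\le t+1$, for all $v$. A vertex $v$ is \emph{safe} if $\df(v)\le0$, or if some colour of $L(v)$ is in the list of no neighbour of $v$.
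\end{definition}

The following lemma is immediate, as Ann can play on $X$ first.

\begin{lem}\label{lem-two}
If Ann wins $(G[X],L)$, and wins $(G-X,L^\phi)$ for every $L$-colouring $\phi$ of $G[X]$, then she wins $(G,L)$. In particular, if $v$ is safe and Ann wins $(G-v,L)$, then she wins $(G,L)$.
\end{lem}

When Ann passes from $(G,L)$ to $(G-v,L)$ for a safe vertex $v$, we say she \emph{postpones} $v$. During a game, lists and deficiencies refer to the current pair, whose vertices are those neither coloured nor postponed. We use the following facts freely.
\begin{itemize}
\item Deficiencies never increase. Postponing $v$ lowers the deficiency of each neighbour by one. Colouring $v$ with $c$ lowers by one the deficiency of each neighbour whose list does not contain $c$.
\item In a $t$-pair, a vertex with at least $t+1$ neighbours has a nonempty list.
\item If no deficiency is positive, then Ann wins.
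\end{itemize}

\begin{definition}
A pair $(H,L)$ is \emph{critical} if Ben wins it, but Ann wins $(H',L)$ for every proper induced subgraph $H'$ of $H$.
\end{definition}

If Ben wins $(G,L)$, then $(H,L)$ is critical for some nonempty induced subgraph $H$ of $G$. Part (1) of the next lemma is the form of \cite[Lemma 1]{GJZZZ} that we need.

\begin{lem}\label{lem-crit}
Assume $(G,L)$ is a $t$-pair, $H$ is an induced subgraph of $G$, and $(H,L)$ is critical.
\begin{enumerate}
\item[(1)] For every nonempty induced subgraph $H'$ of $H$, there is an $L$-colouring $\phi$ of $H-V(H')$ such that Ben wins the $t$-pair $(H',L^\phi)$. In particular, $H'$ is not indicated $(\deg-t)$-choosable.
\item[(2)] For every $v\in V(H)$, some $L$-colouring of $H-v$ uses all colours of $L(v)$ on neighbours of $v$. Hence $|L(v)|\le d_H(v)$, and $v$ has at most $t$ neighbours in $V(G)\setminus V(H)$.
\end{enumerate}
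\end{lem}
\begin{proof}
Ann wins $(H-V(H'),L)$, so (1) follows from Lemma \ref{lem-two}. For (2), let $H'$ consist of $v$ alone, and note that $d_G(v)-t\le|L(v)|$.
\end{proof}

\section{Two complete multipartite graphs}

\begin{lem}\label{lem-kst}
The graph $K_{s,s^2}$ is indicated $(\deg-t)$-choosable.
\end{lem}
\begin{proof}
We prove by induction on the number of vertices that Ann wins on a complete bipartite graph with parts $A,B$ whenever $|L(b)|\ge2$ for all $b\in B$ and
\begin{equation}\label{eq-kst}
\sum_{a\in A}\df^+(a)\le|B| .
\end{equation}
Every $t$-pair with $|A|=s$ and $|B|=s^2$ satisfies these conditions.

The case $A=\emptyset$ is trivial. By postponing vertices, we may assume $\df(a)\ge1$ for all $a\in A$. If $A=\{a\}$, then $L(a)\ne\emptyset$ by \eqref{eq-kst}, and Ann wins by selecting $a$ first. So assume $|A|\ge2$. Call a colour \emph{perfect} for $b\in B$ if it lies in $L(b)$ and in all lists of $A$, but in no other list of $B$.

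Assume every $b\in B$ has a perfect colour. As $|L(a)|\le|B|$, each list of $A$ consists of exactly these $|B|$ colours. Ann selects one vertex of $A$. Its colour disappears from the lists of $B$ and stays in the other lists of $A$. So she can postpone the rest of $A$. Each vertex of $B$ still has a colour, and she wins.

Otherwise Ann selects a vertex $b$ with no perfect colour, and Ben gives it a colour $c$. If $c\notin L(a)$ for some $a\in A$, then $|B|$ drops by one and the left side of \eqref{eq-kst} drops by at least one. If not, then $c\in L(b')$ for some $b'\in B\setminus\{b\}$. Now $b'$ is safe and Ann postpones it. In total $|B|$ drops by two, and the left side of \eqref{eq-kst} drops by $|A|\ge2$. In both cases the induction hypothesis applies.
\end{proof}

Let $K_{r\times2}$ be the complete multipartite graph with $r$ parts of size two. The other vertex in the part of $v$ is denoted by $v'$. We use the sunflower lemma of Erd\H{o}s and Rado \cite{ER} in the following form: among more than $\ell!\,m^{\ell+1}$ sets of size at most $\ell$, with repetitions allowed, there are $m$ sets such that each element lies in none, one or all of them.

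\begin{lem}\label{lem-cocktail}
If $r\ge2s+(20s)!\,(5s)^{20s+1}$, then $K_{r\times2}$ is indicated $(\deg-t)$-choosable.
\end{lem}
\begin{proof}
Let $(K_{r\times2},L)$ be a $t$-pair. Call $(u,v)$ a \emph{far couple} if $|L(u)\setminus L(v)|>5s$.

Assume first that there are $s$ vertex-disjoint far couples. Let $S$ be the union of the parts that meet them, so $2s\le|S|\le4s$. Ann selects all vertices outside $S$. Each of them is adjacent to all of $S$, and hence has a legal colour. Let $(u,v)$ be one of the $s$ couples. If at least $t+1$ colours of $L(u)\setminus L(v)$ have been used, then now $\df(v)\le0$. Otherwise $u$ has more than $4s$ colours left, and $\df(u)\le0$. So Ann can postpone $s$ vertices. Every other vertex is adjacent to at least $s-1=t+1$ of them, and she wins.

We may therefore assume that a maximal family of vertex-disjoint far couples meets at most $2s-2$ parts. The union of the other parts contains no far couple. For each of these parts $P=\{v,v'\}$, let $I(P)=L(v)\cap L(v')$, and fix one of them, $P_0$. The symmetric differences $I(P)\triangle I(P_0)$ have size at most $20s$. Applying the sunflower lemma to them, we find $5s$ parts for which the following holds.
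\begin{quote}
$(*)$ Each colour lies in at most one of the sets $I(P)$, or is missing from at most one of them.
\end{quote}
Ann selects all vertices outside these $5s$ parts. From now on she removes whole parts, by selecting or postponing their vertices. A colour used on a removed part disappears from all remaining lists, so $(*)$ stays true for the current lists.

Define the \emph{weight} of a part $\{v,v'\}$ as $\df^+(v)+\df^+(v')$. It is at most $2t+2$. Ann plays $2t+2$ stages. In each stage she removes at most two parts and lowers the weight of every remaining part of positive weight. At least $5s-(4t+4)>t$ parts are never removed, so every selected vertex has a legal colour. After the last stage all weights are zero, and she wins. It remains to describe a stage.

\medskip\noindent
\textbf{Case 1} Some vertex $v$ has $\df(v)\le0$.

Ann postpones $v$ and selects $v'$. All remaining deficiencies drop.

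\medskip\noindent
\textbf{Case 2} All deficiencies are positive.

Call a colour \emph{perfect} for $v$ if it lies in every list except $L(v')$, and not in $L(v')$. A colour is perfect for at most one vertex. If every vertex had a perfect colour, then $L(u)$ would contain those of $u$ and of all its neighbours, giving $\df(u)\le0$. So some vertex $v$ has no perfect colour. Ann selects $v$, and Ben gives it a colour $c$.

If $c\in L(v')$, then $v'$ is now safe. Ann postpones it, and all remaining deficiencies drop. If $c\notin L(v')$, then before this move $c$ was missing from at least two of the sets $I(P)$, as it is not perfect. By $(*)$, at most one part $Q$ had $c\in I(Q)$. Ann selects $v'$, and also both vertices of $Q$ if $Q$ exists. Each remaining part has a vertex whose list did not contain $c$, so its weight has dropped.
\end{proof}

The bound on $r$ in Lemma \ref{lem-cocktail} is $2^{O(s\log s)}$. The following proposition, which is not used later, shows that it cannot be subexponential.

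\begin{proposition}
If $t\ge1$ and $r=2^t$, then $K_{r\times2}$ is not indicated $(\deg-t)$-choosable.
\end{proposition}
\begin{proof}
Split the vertices into two $r$-cliques, and let each clique be the set of leaves of a complete binary tree. The colours are the $2r-2$ internal nodes of the two trees. Let $L(v)$ consist of all colours except the $t$ ancestors of $v'$.

Ben gives a selected vertex its lowest ancestor that has another uncoloured leaf below it. Then the unused colours are always the nodes with an uncoloured leaf below both children, and no colour is repeated. He does so until one clique has a single uncoloured vertex. At that moment the other clique has $j\ge2$ uncoloured vertices, and just $j-1$ colours are unused. No used colour is legal for an uncoloured vertex $u$, since it appears on a neighbour of $u$ or is an ancestor of $u'$. So the colouring cannot be completed.
\end{proof}

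\section{Unbalanced bipartite graphs}

In this section, a bipartite graph has parts $A$ and $B$, and the letters $a$ and $b$ denote vertices of $A$ and $B$, respectively.

\begin{definition}
An edge $ab$ is \emph{private} if some colour of $L(a)\cap L(b)$ lies in the list of no other neighbour of $a$. Such a colour is a \emph{witness} of $ab$.
\end{definition}

A witness of $ab$ cannot be used on another neighbour of $a$. So $ab$ stays private as long as $a$ and $b$ are uncoloured and the list of $b$ is unchanged. The next proof follows the induction on tight sets that Laso\'n \cite{Lason} used for the indicated game on matroids.

\begin{lem}\label{lem-hall}
Assume $G$ is bipartite, every edge is private, $|L(b)|\ge2$ for all $b\in B$, and $|N(K)|\ge|K|$ for all $K\subseteq A$. Then Ann wins $(G,L)$.
\end{lem}
\begin{proof}
The proof is by induction on $|A|$, the case $A=\emptyset$ being trivial. By postponing vertices, we may assume $|L(a)|\le d_G(a)$ for all $a\in A$. Then $L(a)$ consists of one witness for each edge at $a$.

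Assume $|N(K)|=|K|$ for some nonempty proper subset $K$ of $A$. By the induction hypothesis, Ann wins on $X=K\cup N(K)$. Colouring $X$ does not change the lists of $B\setminus N(K)$, and every $K'\subseteq A\setminus K$ satisfies
\[
|N(K')\setminus N(K)|=|N(K\cup K')|-|K|\ge|K'| .
\]
So the induction hypothesis applies to $G-X$ as well, and Ann wins by Lemma \ref{lem-two}.

Otherwise $|N(K)|\ge|K|+1$ for all nonempty proper subsets $K$ of $A$. Ann selects any $a\in A$. Its list is nonempty, and Ben has to use the witness of some edge $ab$. Only the list of $b$ changes, and it still contains a colour. Ann selects $b$ next. The remaining pair satisfies the assumptions of the lemma, and she wins by induction.
\end{proof}

For a function $w$ on $A$ and $K\subseteq A$, write $w(K)=\sum_{a\in K}w(a)$.

\begin{lem}\label{lem-min}
Assume $w$ is a non-negative function on $A$, and $X\subseteq B$ is nonempty with $|X|\ge w(N(X))$. Then there is a nonempty $Y\subseteq X$ such that $|N(K)\cap Y|\ge w(K)$ for all $K\subseteq N(Y)$.
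\end{lem}
\begin{proof}
Take a minimal nonempty $Y\subseteq X$ with $|Y|\ge w(N(Y))$. If the conclusion fails for $K$, then $Y'=Y\setminus N(K)$ is a proper subset of $Y$ with $|Y'|>w(N(Y))-w(K)\ge w(N(Y'))\ge0$. This contradicts the choice of $Y$.
\end{proof}

Put $M=2^{9s^2}$.

\begin{lem}\label{lem-bip}
Assume $G$ is bipartite, every $b\in B$ has degree $s$, and $|N(K)|\ge M|K|$ for all $K\subseteq A$. Then $G$ is indicated $(\deg-t)$-choosable.
\end{lem}
\begin{proof}
Assume to the contrary that Ben wins a $t$-pair $(G,L)$. We pass to smaller and smaller pairs won by Ben, until Lemma \ref{lem-hall} applies.

Let $H_0$ be an induced subgraph with $(H_0,L)$ critical, and let $A_0\subseteq A$ and $B_0\subseteq B$ be its parts. By Lemma \ref{lem-crit}(2), we have $2\le|L(b)|\le d_{H_0}(b)\le s$ for $b\in B_0$. Hence $A_0\ne\emptyset$. The same lemma gives $|B_0|\ge(M-t)|A_0|$.

We first thin out $B_0$ so that few colours are shared by two neighbours of one vertex. For $a\in A_0$ and a colour $c$, let $\mu(a,c)$ be the number of neighbours $b\in B_0$ of $a$ with $c\in L(b)$. The sums below are over the $(a,c)$ with $\mu(a,c)\ge1$. We have $\sum\mu(a,c)\le s^2|B_0|$. For each $\mu\ge1$, summing two geometric series gives $\sum_{i\ge1}\min\{2^i/\mu,\mu/2^i\}\le4$. By averaging over $i\in[8s^2]$, there is $p=2^{-i}\ge2^{-8s^2}$ with
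\[
\sum\min\{1,(p\mu(a,c))^2\}
=p\sum\mu(a,c)\min\Bigl\{\frac1{p\mu(a,c)},\,p\mu(a,c)\Bigr\}
\le\frac{p|B_0|}2 .
\]
Let $X$ contain each vertex of $B_0$ independently with probability $p$. For $a\in A_0$, let $\sigma(a)$ be the number of colours that lie in the lists of at least two vertices of $N(a)\cap X$. The left side above is an upper bound for $\E\,\sigma(A_0)$. So we can fix $X$ with
\[
|X|-\sigma(A_0)\ge p|B_0|/2\ge2^{-8s^2-1}(M-t)|A_0|\ge(2t+1)|A_0| .
\]

Apply Lemma \ref{lem-min} in $H_0$ to $X$, with $w(a)=\sigma(a)+2t+1$. Let $Y$ be the resulting set, and let $H_1$ be the subgraph induced by $Y\cup N_{H_0}(Y)$. By Lemma \ref{lem-crit}(1), the rest of $H_0$ can be coloured so that Ben wins the resulting $t$-pair $(H_1,L_1)$. No neighbour of $Y$ is coloured, so $L_1(b)=L(b)$ for $b\in Y$.

Let $H_2$ be an induced subgraph of $H_1$ with $(H_2,L_1)$ critical, with parts $A_2$ and $B_2$. As before $A_2\ne\emptyset$, and by Lemma \ref{lem-crit}(2),
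\begin{equation}\label{eq-b2}
|B_2|\ge|N(A_2)\cap Y|-t|A_2|\ge\sigma(A_2)+(t+1)|A_2| .
\end{equation}
Let $a\in A_2$. Some $L_1$-colouring of $H_2-a$ uses every colour of $L_1(a)$ on a neighbour of $a$. All but at most $\sigma(a)$ of these colours lie in the list of only one neighbour of $a$ in $H_2$. They are used on distinct neighbours, so they are witnesses of distinct edges. As $|L_1(a)|\ge d_{H_2}(a)-t$, at most $\sigma(a)+t$ edges at $a$ are not private in $(H_2,L_1)$.

Let $X'$ be the set of vertices of $B_2$ all of whose edges in $H_2$ are private. By \eqref{eq-b2}, $|X'|\ge|A_2|$. Apply Lemma \ref{lem-min} in $H_2$ to $X'$, with $w\equiv1$. Let $Y'$ be the resulting set, and let $H_3$ be induced by $Y'\cup N_{H_2}(Y')$. By Lemma \ref{lem-crit}(1), the rest of $H_2$ can be coloured so that Ben wins the resulting pair $(H_3,L_3)$. The lists of $Y'$ are unchanged. So they have size at least two, and all edges of $H_3$ are private. This contradicts Lemma \ref{lem-hall}.
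\end{proof}

\section{One of these graphs is unavoidable}

We fix the constants
\[
r=2s+(20s)!\,(5s)^{20s+1},\qquad
\varepsilon=\frac1{2^{10}\,16^s(s!)^2M},\qquad
\gamma=\varepsilon^{2s},\qquad
C_t=(8r)^{2s^2}\gamma^{-s-1}.
\]
Since $\log r=O(s\log s)$ and $\log(1/\varepsilon)=O(s^2)$, we have $C_t=2^{O(s^4)}$. This section proves the following theorem, from which Theorem \ref{thm-main} follows quickly.

\begin{theorem}\label{thm-unav}
Every nonempty graph $G$ with $\delta(G)\ge C_t\,\omega(G)$ has a nonempty induced subgraph that is indicated $(\deg-t)$-choosable.
\end{theorem}

We first show that if the graphs of Section 3 are absent, then every set much larger than $\omega(G)$ is sparse. Statements of this kind were proved in \cite{Holmsen,LTTZ}, and the first step below is an argument of Wagon \cite{Wagon}. An \emph{independent $j$-tuple} is a sequence of $j$ distinct, pairwise non-adjacent vertices.

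\begin{lem}\label{lem-tuples}
Assume $G$ has no induced $K_{r\times2}$. If $U\subseteq V(G)$ and $|U|\ge(8r)^j\omega(G)$, then $U$ contains at least $(8r)^{-j^2}|U|^j$ independent $j$-tuples.
\end{lem}
\begin{proof}
Let $W$ be any set with $|W|\ge2\omega(G)$. Take a maximal subset $S$ of $W$ inducing some $K_{i\times2}$. Then $|S|<2r$, and the vertices of $W$ adjacent to all of $S$ form a clique. So at least $|W|/2$ vertices of $W$ have a non-neighbour in $S$, and some vertex of $S$ has at least $|W|/(4r)$ non-neighbours in $W$. (A vertex is not its own non-neighbour.)

We now use induction on $j$, the case $j=0$ being trivial. Let $j\ge1$, so $|U|\ge4\omega(G)$. At least $|U|/2$ vertices of $U$ have at least $|U|/(8r)$ non-neighbours in $U$. Otherwise the previous paragraph, applied to the set $W$ of the remaining vertices, gives a contradiction. Applying the induction hypothesis to these sets of non-neighbours, we obtain at least
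\[
\frac{|U|}2\,(8r)^{-(j-1)^2}\Bigl(\frac{|U|}{8r}\Bigr)^{j-1}\ge(8r)^{-j^2}|U|^j
\]
independent $j$-tuples.
\end{proof}

\begin{lem}\label{lem-sparse}
Assume $G$ has no induced $K_{r\times2}$ and no induced $K_{s,s^2}$. If $U\subseteq V(G)$ and $|U|\ge C_t\,\omega(G)$, then $e(U)<\gamma|U|^2$.
\end{lem}
\begin{proof}
Assume $e(U)\ge\gamma|U|^2$. Then at least $\gamma|U|$ vertices of $U$ have at least $\gamma|U|$ neighbours in $U$. By Lemma \ref{lem-tuples}, each of these neighbourhoods contains at least $(8r)^{-s^2}(\gamma|U|)^s$ independent $s$-tuples of $U$. So some independent $s$-tuple has at least
\[
(8r)^{-s^2}\gamma^{s+1}|U|\ge(8r)^{s^2}\omega(G)
\]
common neighbours. By Lemma \ref{lem-tuples} again, $s^2$ of them are pairwise non-adjacent. This gives an induced $K_{s,s^2}$, a contradiction.
\end{proof}

The random choice below adapts the method of Kwan, Letzter, Sudakov and Tran \cite{KLST} for finding induced bipartite subgraphs (see also \cite{Glock}). We need one part to be much larger than the other.

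\begin{proof}[Proof of Theorem \ref{thm-unav}]
Replace $G$ by an induced subgraph whose minimum degree $k$ is as large as possible. Then $k\ge C_t\,\omega(G)$ and $G$ is $k$-degenerate, so $G$ has an orientation with all out-degrees at most $k$. Let $n=|V(G)|$. As $G$ has at most $kn$ edges, the set $W$ of vertices of degree at most $4k$ has size at least $n/2$.

By Lemmas \ref{lem-kst} and \ref{lem-cocktail}, we may assume that Lemma \ref{lem-sparse} applies to $G$. So for $v\in W$,
\begin{equation}\label{eq-nbhd}
e(N(v))<\gamma\,d_G(v)^2\le16\gamma k^2 .
\end{equation}
Two vertices chosen uniformly and independently from $N(v)$ are equal or adjacent with probability at most $1/k+2\gamma\le3\gamma$. As $3\gamma\binom s2\le\frac12$, the set $N(v)$ has at least $k^s/(2\,s!)$ independent subsets of size $s$.

Let $X$ contain each vertex of $G$ independently with probability $p=\varepsilon/k$. Let $A$ be the set of vertices of $X$ with no out-neighbour in $X$. Then $A$ is independent and $\E|A|\le\varepsilon n/k$. Let $Z$ be the set of vertices $v\in W$ for which $N(v)\cap X$ has size $s$ and is contained in $A$. Each vertex of $Z$ has exactly $s$ neighbours in $A$, and in particular $Z\cap A=\emptyset$.

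Let $v\in W$, and let $T\subseteq N(v)$ be an independent set of size $s$. Consider the event that $X$ contains $T$, and contains no other neighbour of $v$ and no out-neighbour of a vertex of $T$. It implies $v\in Z$, and its probability is at least $p^s(1-(s+4)kp)\ge p^s/2$. These events are disjoint for distinct $T$. Hence
\[
\E|Z|\ge\frac n2\cdot\frac{k^s}{2\,s!}\cdot\frac{p^s}2=\frac{\varepsilon^sn}{8\,s!}.
\]
If two adjacent vertices $u,v\in W$ both lie in $Z$, then $X$ contains disjoint $s$-subsets of $N(u)$ and $N(v)$, or a common neighbour of $u$ and $v$. This has probability at most $(4kp)^{2s}+p\,|N(u)\cap N(v)|$. Summing over the edges of $G[W]$ and using \eqref{eq-nbhd}, we get
\[
\E\,e(Z)\le kn(4\varepsilon)^{2s}+p\sum_{v\in W}e(N(v))\le2\cdot16^s\varepsilon^{2s}kn .
\]

Now keep each vertex of $Z$ independently with probability $p'=1/(32\cdot16^ss!\,\varepsilon^sk)$, which is less than one since $k\ge1/\gamma$. Delete one end of each edge among the kept vertices. What remains is an independent set $B$ with
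\[
\E|B|\ge p'\,\E|Z|-p'^2\,\E\,e(Z)\ge\frac n{2^9\,16^s(s!)^2k}=\frac{2M\varepsilon n}k>M\,\E|A| .
\]
Fix an outcome with $|B|>M|A|$. Apply Lemma \ref{lem-min} in the bipartite graph $G[A\cup B]$ to the set $B$, with $w\equiv M$. The resulting set $Y$, together with its neighbours in $A$, induces a graph that satisfies the assumptions of Lemma \ref{lem-bip}. This graph is indicated $(\deg-t)$-choosable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} and Corollary \ref{cor-main}]
Assume $|L(v)|\ge g(v)$ for all $v$, and Ben wins $(G,L)$. Let $H$ be an induced subgraph with $(H,L)$ critical. By Lemma \ref{lem-crit}(2), $\delta(H)\ge C_t\,\omega(G)\ge C_t\,\omega(H)$. Then Theorem \ref{thm-unav} contradicts Lemma \ref{lem-crit}(1). This proves Theorem \ref{thm-main}.

If $\Delta(G)\ge2C_t\,\omega(G)$, then $g(v)\le\Delta(G)-t$ for all $v$, because $C_t\ge t$. So $ch_i(G)\le\Delta(G)-t$. Taking $t$ as large as possible gives the second part of the corollary.
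\end{proof}

\section{Reed's theorem fails for indicated colouring}

The \emph{blow-up} $F[p]$ of a graph $F$ is obtained by replacing each vertex $x$ by a clique $K(x)$ of order $p(x)$, and joining $K(x)$ completely to $K(y)$ for each edge $xy$. In \cite{GJZZZ}, blow-ups of odd cycles give graphs with $\chi_i=\Delta+1$ and $\omega=\frac23(\Delta+1)$. We blow up a toroidal grid of high dimension instead. Ben follows a prepared colouring in which one clique lacks a colour, and he moves this shortage to a neighbouring clique whenever Ann reaches it.

\begin{lem}\label{lem-torus}
Assume $q\ge2$ is even and $k\ge q(q+3)$. Then there is a graph $G_{q,k}$ on which Ben wins with the colour set $[k]$, such that
\[
\Delta(G_{q,k})\le k+q^2-q\qquad\text{and}\qquad\omega(G_{q,k})<\frac{2k}{q+1}+2q+1 .
\]
\end{lem}
\begin{proof}
Let $n=q/2$ and $m=(q+1)(q+3)$. Let $F$ be the graph on $\mathbb Z_m^n$ in which $x$ is adjacent to $x\pm e_i$ for $i\in[n]$, where $e_i$ is the $i$th unit vector. It is $q$-regular and triangle-free. Let $\pi_i$ be the permutation of $[n]$ that exchanges $1$ and $i$, and define
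\[
h_0(x)=\sum_{j=1}^n jx_j\in\mathbb Z_{q+1},\qquad
h_i(x)=\sum_{j=1}^n\pi_i(j)x_j\in\mathbb Z_{q+3}\quad(i\in[n]).
\]
On the closed neighbourhood $N_F[x]$, each of these maps $h$ takes each of the values $h(x)-n,\dots,h(x)+n$ exactly once.

To each of the $k$ colours $c$ we attach sets $J_c$ and $S_c\subseteq R_c$ of vertices of $F$.
\begin{itemize}
\item There are $q(q+3)$ \emph{special} colours $c=(i,z,\ell)$, where $i\in[n]$, $z\in\mathbb Z_{q+3}$ and $\ell\in\{1,2\}$. For them,
\[
J_c=h_i^{-1}(z),\qquad R_c=h_i^{-1}(\{z+n+1,\,z+n+2\}),\qquad S_c=h_i^{-1}(z+n+\ell).
\]
\item For each of the other $k-q(q+3)$ colours, $J_c$ is one of the $q+1$ fibres of $h_0$, and $R_c=S_c=\emptyset$. These colours are shared among the fibres as evenly as possible.
\end{itemize}
These sets have the following properties.
\begin{enumerate}
\item[(a)] The set $J_c$ is independent, and $R_c$ consists of the vertices that are neither in $J_c$ nor adjacent to it. Each vertex of $R_c$ has exactly one neighbour in $R_c$.
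\item[(b)] The set $S_c$ contains exactly one end of each edge of $F[R_c]$. Hence $J_c\cup S_c$ is independent.
\item[(c)] For each ordered pair $(x,y)$ of adjacent vertices, there is a colour $c=c(x,y)$ with $x\in R_c$ and $y\in S_c$. Indeed, if $y=x\pm e_i$, then $h_i(y)=h_i(x)\pm1$.
\end{enumerate}

Let $\psi(x)=\{c:x\in J_c\cup S_c\}$. Choose a vertex $x^*$, put $p(x^*)=|\psi(x^*)|+1$, and put $p(x)=|\psi(x)|$ for $x\ne x^*$. Let $G_{q,k}=F[p]$.

Each set $\psi(x)$ contains exactly $2q$ special colours. Each other colour lies in $\psi(y)$ for exactly one $y\in N_F[x]$. So a vertex of $K(x)$ has degree
\[
\sum_{y\in N_F[x]}p(y)-1\le k-q(q+3)+2q(q+1)=k+q^2-q .
\]
Since $F$ is triangle-free,
\[
\omega(G_{q,k})\le2\Bigl\lceil\frac{k-q(q+3)}{q+1}\Bigr\rceil+4q+1<\frac{2k}{q+1}+2q+1 .
\]

We now give Ben's strategy. During the game he modifies the sets $S_c$, and with them $\psi$, and he moves $x^*$. He maintains (b) and the following condition.
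\begin{quote}
$(**)$ All colours used on $K(x)$ lie in $\psi(x)$. Moreover $|\psi(x^*)|=p(x^*)-1$, and $|\psi(x)|=p(x)$ for $x\ne x^*$.
\end{quote}
Under $(**)$ the clique $K(x^*)$ has an uncoloured vertex, so Ann cannot win. Call $c$ \emph{fixed} at $x$ if $x\in J_c$, and \emph{movable} at $x$ if $x\in S_c$. On each clique, Ben uses all fixed colours before any movable one.

Assume Ann selects $v\in K(x)$. If some colour of $\psi(x)$ is not yet used on $K(x)$, then Ben uses such a colour, a fixed one if possible. It is legal by (b) and $(**)$.

Otherwise $x=x^*$, and $v$ is the last uncoloured vertex of $K(x)$. If $v$ has no legal colour, then Ben has won. So let $c_0$ be a legal colour, and note that $c_0\notin\psi(x)$. We claim that there are a colour $c$ and a neighbour $y$ of $x$ such that $x\in R_c$, $y\in S_c$, and $c$ is not used on $K(y)$.

If $x\in R_{c_0}$, take $c=c_0$ and let $y$ be the neighbour of $x$ in $R_{c_0}$. If $x\notin R_{c_0}$, then by (a) the colour $c_0$ is fixed at some neighbour $y$ of $x$. It is not used on $K(y)$, so no movable colour has been used on $K(y)$. Take $c=c(x,y)$ from (c). We still have $y\in S_c$, because the rule below replaces $y$ by $x$ only when the last vertex of $K(x)$ is coloured. This proves the claim.

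By (a) and (b), $y$ is the only vertex of $N_F[x]$ in $J_c\cup S_c$. So $c$ is legal for $v$. Ben colours $v$ with $c$, replaces $y$ by $x$ in $S_c$, and lets $y$ be the new $x^*$. This moves $c$ from $\psi(y)$ to $\psi(x)$, and both (b) and $(**)$ are preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
As $\chi_i$ is defined as a minimum, we need a graph on which Ben wins with $j$ colours for every $j\le k$. For $10\le j\le k$, let $q_j$ be the largest even integer with $2\le q_j\le q$ and $q_j(q_j+3)\le j$. Let $G$ be the disjoint union of $K_{10}$ and the graphs $G_{q_j,j}$. For each $j\le k$, Ben wins with $j$ colours on some component of $G$. Hence $\chi_i(G)>k$. Also $\Delta(G)\le k+q^2$ by Lemma \ref{lem-torus}.

It remains to bound the clique number. Recall that $k/q\ge q+3$, so $\omega(K_{10})\le4k/q$. If $q_j=q$, then $\omega(G_{q_j,j})<2k/q+2q+1<4k/q$. If $q_j\le q-2$, then $j<(q_j+2)(q_j+5)$, and Lemma \ref{lem-torus} gives $\omega(G_{q_j,j})<4q_j+16\le4q+8<4k/q$.
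\end{proof}

\begin{thebibliography}{99}

\bibitem{Borodin} O. V. Borodin, Criterion of chromaticity of a degree prescription (in Russian), in: \emph{Abstracts of IV All-Union Conference on Theoretical Cybernetics}, Novosibirsk, 1977, 127--128.

\bibitem{DP} M. Delcourt and L. Postle, On the list coloring version of Reed's conjecture, \emph{Electron. Notes Discrete Math.} 61 (2017), 343--349.

\bibitem{ER} P. Erd\H{o}s and R. Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, \emph{Congr. Numer.} 26 (1980), 125--157.

\bibitem{Glock} S. Glock, A note on dense bipartite induced subgraphs, arXiv:2006.05101, 2020.

\bibitem{Grzesik} A. Grzesik, Indicated coloring of graphs, \emph{Discrete Math.} 312 (2012), 3467--3472.

\bibitem{GJZZZ} Y. Gu, Y. Jiang, H. Zhou, J. Zhu and X. Zhu, Indicated list colouring game on graphs, arXiv:2502.16073, 2025.

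\bibitem{Holmsen} A. F. Holmsen, Large cliques in hypergraphs with forbidden substructures, \emph{Combinatorica} 40 (2020), 527--537.

\bibitem{KLST} M. Kwan, S. Letzter, B. Sudakov and T. Tran, Dense induced bipartite subgraphs in triangle-free graphs, \emph{Combinatorica} 40 (2020), 283--305.

\bibitem{Lason} M. Laso\'n, Indicated coloring of matroids, \emph{Discrete Appl. Math.} 179 (2014), 241--243.

\bibitem{LTTZ} P.-S. Loh, M. Tait, C. Timmons and R. M. Zhou, Induced Tur\'an numbers, \emph{Combin. Probab. Comput.} 27 (2018), 274--288.

\bibitem{Reed} B. Reed, $\omega$, $\Delta$, and $\chi$, \emph{J. Graph Theory} 27 (1998), 177--212.

\bibitem{Wagon} S. Wagon, A bound on the chromatic number of graphs without certain induced subgraphs, \emph{J. Combin. Theory Ser. B} 29 (1980), 345--346.

\end{thebibliography}

\end{document}
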